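\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,latexsym}
\usepackage{fullpage}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}

\newcommand{\A}{{\bf A}}
\newcommand{\g}{{\mathfrak g}}
\newcommand{\FC}{{\mathcal F}}
\newcommand{\V}{{\mathcal V}}
\newcommand{\wt}{\widetilde}

\begin{document}

\title[The Smallest Automorphic Representations]
{\bf On the Smallest Automorphic Representations of the Covering Groups of $F_4$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ginzburg proved that the theta representation of the double cover of $F_4$ is minimal. We prove a converse, over number fields and for covers of every degree. A genuine automorphic form on the double cover with no Fourier coefficient attached to an orbit $\ge A_2$ lies in the theta representation. On the $n$-fold cover with $n\ge3$, the genuine automorphic forms with no Fourier coefficient attached to an orbit $\ge F_4(a_3)$ make up the theta representation if $n=3,4$, and are zero if $n\ge5$. No irreducibility, unitarity or local condition is assumed.
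\end{abstract}

\maketitle

\section{\bf Introduction}

Many liftings of automorphic forms are given by integration against a kernel function. What makes a kernel useful is that most of its Fourier coefficients vanish. This leads to two problems. The first is to construct automorphic representations which support only small unipotent orbits. The second is to find all of them, and so to decide whether a given kernel is the only one available.

We recall some examples. For the symplectic group, Howe \cite{H} described automorphic forms of low rank in terms of theta series. For simply laced groups, minimal representations and their uniqueness were studied in \cite{G-R-S} and \cite{G-S}. Kobayashi and Savin \cite{K-S} proved multiplicity one for small representations by using an abelian unipotent radical, which the group $F_4$ does not have. Over a local field, the unitary representations of rank one of the exceptional groups were classified by Salmasian \cite{Sal}.

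In this paper we consider the second problem for the split group $F_4$. Let $F$ be a number field which contains the $n$-th roots of unity. Let $\Theta_n$ be the theta representation of the $n$-fold cover of $F_4(\A)$, defined as a residue of the Borel Eisenstein series. The representation $\Theta_2$ was studied by Loke and Savin \cite{L-S}. Theorem 1 of Ginzburg \cite{G} states that it has no Fourier coefficient attached to an orbit greater than $A_1$.

Let $\V_2$ be the space of all genuine automorphic forms on the double cover with no Fourier coefficient attached to an orbit $\ge A_2$. For $n\ge3$, define $\V_n$ in the same way on the $n$-fold cover, with $F_4(a_3)$ in place of $A_2$. Our main result, Theorem \ref{main}, is
\begin{equation}\label{intro1}
\V_2=\Theta_2,\qquad \V_3=\Theta_3,\qquad \V_4=\Theta_4,\qquad \V_n=0\quad(n\ge5).
\end{equation}
Thus the vanishing proved in \cite{G} characterizes $\Theta_2$, and so does a much weaker vanishing condition. It also follows that each of $\Theta_2,\Theta_3,\Theta_4$ occurs once in the full space of automorphic forms, and is determined by a single local component. For $n\ge3$ the orbit $F_4(a_3)$ is best possible.

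Two ingredients of \eqref{intro1} were known. The first is the inclusion $\Theta_n\subset\V_n$. For $n=2$ it is Ginzburg's theorem. For $n=3,4$ it follows from the local theorem of Karasiewicz, Okada and Wang \cite{K-O-W} and the tables of Gao, Liu and Tsai \cite{G-L-T}. The second is that a certain cover must split over the stabilizer of a maximal orbit. This idea is used in \cite{G} and was developed in \cite{J-L-S} and \cite{G-G-S2}. For the split orbits of $F_4$ it is worked out in \cite{G-L-T}. It restricts the orbits, and leaves the degrees $2,3,4$ and $12$. What we add is the determination of the automorphic forms themselves in these degrees. The difficulty is that the global vanishing of a Fourier coefficient does not, in general, imply the vanishing of the corresponding local models.

Our method is to compare two numbers. Suppose that a nilpotent element $f$ lies in a maximal orbit of an automorphic form, and is centralized by a cocharacter $Z$. Root exchange shows that the constant term along the parabolic subgroup defined by $Z$ has an exponent $-d(f,Z)$ which is determined by the orbit. On the other hand, an exponent of a unitary representation is at least the exponent $-\rho_n(Z)$ of $\Theta_n$, and equality determines almost all local components. For the orbits which occur in degrees $2,3$ and $4$ we have
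\begin{equation}\label{intro2}
d(f,Z)=\rho_n(Z).
\end{equation}
For example, for $n=4$ and the orbit $A_2+\wt A_1$, both sides are $15/2$. For $n=12$ the right hand side is $5/2$, and this rules out that degree. It then remains to exclude cuspidal theta representations of the Levi subgroups, and to remove the assumption of unitarity.

In Section two we fix notations and relate maximal orbits to exponents. In Section three we prove the bounds for the exponents. Section four contains the proof of \eqref{intro1} and its consequences. We do not treat function fields, and we do not classify the forms on the double cover whose maximal orbit is $A_2$, $B_2$ or $C_3(a_1)$.

\section{\bf Fourier Coefficients and Theta Representations}

\subsection{\bf General Notations}

Until subsection 2.4, and again in Section three, $G$ is any split, simple, simply connected group over $F$, and $n\ge1$. Let $B=TN$ be a Borel subgroup. Let $Q$ be the Weyl invariant quadratic form on the coroot lattice which is $1$ on the short coroots. Put
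$$n_\alpha=\frac{n}{\gcd(n,Q(\alpha^\vee))},\qquad \rho_n=\frac12\sum_{\alpha>0}\frac{\alpha}{n_\alpha}.$$
The vectors $\alpha/n_\alpha$ form a root system, and $\rho_n(\alpha^\vee)=1/n_\alpha$ for simple $\alpha$.

Let $\wt G(\A)$ be the $n$-fold cover of \cite{M}. It splits over $G(F)$, and canonically over unipotent subgroups. The Steinberg elements satisfy
$$h_\alpha(a)h_\alpha(b)=(a,b)_n^{Q(\alpha^\vee)}h_\alpha(ab).$$
For a homomorphism $SL_2\to G$ with coroot $Z$, the same relation holds with the exponent $Q(Z)$. Inverse images in the cover are denoted by a tilde.

We fix an embedding $\mu_n\subset{\bf C}^*$. All automorphic forms are genuine and $K$-finite, and an automorphic representation is an invariant subspace of the space of automorphic forms. We write $\varphi^U$ for the constant term of $\varphi$ along $U$. The restrictions of $\varphi^U$ to a simple factor of the Levi subgroup are understood to include those of its right translates.

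A {\sl cuspidal exponent} of $\varphi$ along a standard Levi subgroup $M$ is the real part of a generalized central character which occurs in the cuspidal part of $\delta_P^{-1/2}\varphi^U$, where $P=MU$. We view it as a real linear combination of the roots. The following facts are proved, for covering groups, in \cite{M-W}. See I.3.7, I.4.11, III.2.6, III.3.2 and IV.3.12 there.

\smallskip
{\bf (A1)} A nonzero automorphic form has a cuspidal exponent.

{\bf (A2)} A form is square integrable if and only if, in each of its cuspidal exponents along each $M$, the simple roots outside $M$ have negative coefficients. The square integrable forms make up a direct sum of irreducible unitarizable representations.

{\bf (A3)} The space of automorphic forms is a direct sum of invariant subspaces, indexed by the conjugacy classes of pairs $(M,\sigma)$ with $\sigma$ an irreducible cuspidal representation of $\wt M(\A)$, not necessarily unitary. The cuspidal exponents of a form are those of its components. For a single component, the pairs consisting of a Levi subgroup and a cuspidal exponent along it are conjugate under the Weyl group.

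{\bf (A4)} Let $G=SL_{k+1}$ with $k\ge2$, let $M=GL_k$, and let $\sigma$ be unitary and cuspidal. Then the intertwining operator on $Ind\,(\sigma|\det|^s)$ is holomorphic for $\text{Re}(s)>0$. Hence no nonzero square integrable form has its cuspidal support on $M$.
\smallskip

The reason for (A4) is that the parabolic subgroup is not conjugate to its opposite. The Maass--Selberg relation then has no cross terms, and it bounds the operator.

Let $Z\ne0$ be a cocharacter defined over $F$. Let $P(Z)=L(Z)U(Z)$ be the parabolic subgroup such that $L(Z)$ is the centralizer of $Z$, and $Z$ has positive weights on $U(Z)$. Choose a finite place $\nu$, with uniformizer $\varpi$ and residue field of order $q$. Let $z$ be the $n$-th power of a lift of $Z(\varpi)$. It is central in $\wt L(Z)(\A)$.

Suppose that the left translates of a function $\Phi$ by the powers of $z$ span a finite dimensional space. A real number $s$ is an {\sl exponent of $\Phi$ along $Z$} if $z$ has an eigenvalue of absolute value $\delta_{P(Z)}^{1/2}(z)q^{-ns}$ on this space. This applies to $\varphi^{U(Z)}$ and to its Fourier coefficients along subgroups of $L(Z)$, and their exponents do not depend on $\nu$. For dominant $Z$, the exponents of $\varphi^{U(Z)}$ are the numbers $\mu(Z)$, where $\mu$ is a cuspidal exponent along some $M\subset L(Z)$.

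We shall often use the fact that a nonzero form on a cover of $SL_2$ of degree at least two has a nonzero Whittaker coefficient. Otherwise it would be left invariant under the adelic points of both root subgroups, and these generate the cover.

\subsection{\bf Unipotent Orbits and Fourier Coefficients}

Let $\g$ be the Lie algebra of $G$, with Killing form $\kappa$, and let $\psi$ be a nontrivial character of $F\backslash\A$. Let $(e,h,f)$ be an ${\mathfrak{sl}}_2$-triple in $\g(F)$, possibly zero. We write $\g_f$ for the centralizer of $f$. The weights of $h$ on $\g_f$ are $\le0$.

Let $S\in\g(F)$ be semisimple with rational eigenvalues, and suppose that $[S,f]=-2f$. Let $V_S$ be the unipotent group with Lie algebra $\g^S_{>1}\oplus(\g^S_1\cap\g_f)$, and put $\psi_f(v)=\psi(\kappa(f,\log v))$. Define
\begin{equation}\label{fc}
\FC_S(g)=\int\limits_{V_S(F)\backslash V_S(\A)}\varphi(vg)\psi_f^{-1}(v)dv.
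\end{equation}
For $S=h$ these are the Fourier coefficients attached to the orbit of $f$ in \cite{G}. We say that $\varphi$ {\sl supports} $f$, and also the orbit of $f$, if $\FC_h\ne0$. Orbits and their order are always taken over the algebraic closure. We say that $f$ is {\sl maximal} for $\varphi$ if $\varphi$ supports $f$ and supports no greater orbit.

By \cite{G-G-S1}, Theorem C, if $\FC_S\ne0$ for some $S$, then $\varphi$ supports $f$. In particular, if a constant term of $\varphi$ supports an element $f$ of the Lie algebra of the Levi subgroup, then $\varphi$ supports $f$.

\subsection{\bf Root Exchange and Exponents}

Let $f$ be maximal for $\varphi$, and let $Z\ne0$ be a cocharacter over $F$ which centralizes the triple. Let $\g_{j,k}$ be the subspace on which $h$ has weight $j$ and $Z$ has weight $k$. Its dimension does not change when we change the sign of $j$ or of $k$. Put
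\begin{equation}\label{defd}
a_j=\sum_{k>0}k\,\text{dim}\,\g_{j,k},\qquad d(f,Z)=\frac{a_0+a_1}{2}.
\end{equation}

A rational number $c$ is {\sl critical} if $j+ck=1$ for some $\g_{j,k}\ne0$ with $k\ne0$. For noncritical $t$, let $\FC_t$ be the coefficient \eqref{fc} for $S=h+tZ$. It is locally constant in $t$. We write $\FC_{0+},\FC_{0-},\FC_\infty$ and $\FC_{-\infty}$ for its values near $0$ and near $\pm\infty$. Then $\FC_{\pm\infty}$ is the constant term along $U(\pm Z)$, followed by the Fourier coefficient on $L(Z)$ attached to $f$.

Let $c\ge0$ be critical, and let $t<c<t'$ be close to $c$. Let ${\mathfrak x}$ be the sum of the spaces $\g_{j,k}$ with $j+ck=1$ and $k<0$. Define ${\mathfrak y}$ in the same way, with $k>0$. Then
\begin{equation}\label{exch}
\FC_t(g)=\int\limits_{{\mathfrak x}(\A)}\FC_{t'}(\exp(X)g)dX.
\end{equation}
This is a special case of \cite{GGKPS1}, Theorem B. Its hypotheses are that $f$ is maximal, and that $Z$ has nonnegative weights on $\g_f\cap\g^{h+tZ}_{\ge1}$. The second one holds because $j\le0$ on $\g_f$.

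\begin{proposition}\label{pair}
The functions $\FC_\infty$ and $\FC_{-\infty}$ are nonzero. A number $s$ is an exponent of $\FC_\infty$ along $Z$ if and only if $-2d(f,Z)-s$ is an exponent of $\FC_{-\infty}$ along $-Z$.
\end{proposition}

\begin{proof}
The function $\FC_h$ is a sum of rational left translates of $\FC_{0+}$, by Fourier expansion along $\oplus_{k>0}\,\g_{1,k}$. Hence $\FC_{0+}\ne0$, and $\FC_\infty\ne0$ by \eqref{exch}. The same applies to $-Z$.

Let $\Phi$ be a linear combination of left translates of $\FC_{t'}$ by powers of $z$. For $X\in{\mathfrak x}(\A)$ and $Y\in{\mathfrak y}(\A)$ we have
$$\Phi(\exp(X)\exp(Y)g)=\psi(\kappa(f,[X,Y]))\,\Phi(\exp(X)g).$$
The kernel in ${\mathfrak x}$ of this pairing is ${\mathfrak x}\cap\g_f$, which is zero since $j\ge1$ on ${\mathfrak x}$. By smoothness and uniform moderate growth, $X\mapsto\Phi(\exp(X)g)$ is therefore rapidly decreasing. Moreover, if we apply the integral in \eqref{exch} to $\Phi$ and evaluate at the points $\exp(Y)g$, we obtain the Fourier transform of this function. Hence the integral is injective on the functions $\Phi$.

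By a change of variables, it follows that the eigenvalues of $z$ on the span of the translates of $\FC_t$ are exactly those for $\FC_{t'}$, multiplied by $|\det \text{Ad}(z)|_{\mathfrak x}|$.

Write the absolute value of an eigenvalue as $q^{-nr}$. For $\FC_\infty$, the exponent $s$ corresponds to $r=s+a_0/2+\sum_{j\ge1}a_j$. The spaces ${\mathfrak x}$ with $c>0$ add up to the sum of the $\g_{j,k}$ with $j\ge2$ and $k<0$. The space for $c=0$ is the sum of the $\g_{1,k}$ with $k<0$. Thus
\begin{equation}\label{shift}
r=s+\frac{a_0}{2}+a_1\quad\text{for }\FC_{0+},\qquad r=s+\frac{a_0}{2}\quad\text{for }\FC_{0-}.
\end{equation}
Now apply the first formula to $-Z$. It shows that the values of $r$ for $\FC_{0-}$ are also the numbers $-(s'+a_0/2+a_1)$, where $s'$ is an exponent of $\FC_{-\infty}$ along $-Z$. Comparing, we get $s+s'=-a_0-a_1$.
\end{proof}

Part b) of the next Proposition, and the invariance used in its proof, are due to \cite{J-L-S} and \cite{G-G-S2}. See also \cite{GGKPS2}. We give the argument because we need part a).

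\begin{proposition}\label{weil}
Let $C$ be a split, simple, simply connected group, with a nontrivial homomorphism to the centralizer of the triple. Suppose that $Z$ is a cocharacter of the split torus of $C$.\\
{\bf a)} The only exponent of $\FC_\infty$ along $Z$ is $-d(f,Z)$.\\
{\bf b)} Let $C=SL_2$, and let $Z$ be its coroot. Then $n/\gcd(n,Q(Z))$ is $1$ if $a_1$ is even, and is $2$ if $a_1$ is odd.
\end{proposition}

\begin{proof}
Let $R=\exp\g^h_{\ge1}$. Let $\Omega$ be the space of smooth functions on $R(F)\backslash R(\A)$ which transform by $\psi_f$ under $V_h(\A)$. It is an irreducible representation of $R(\A)$. It extends to the Weil representation $\omega$ of the double cover of $Sp(\g^h_1)(\A)$. If $\g^h_1=0$, it is one dimensional.

Define $E(g)\in\Omega$ by $E(g)(u)=\FC_h(ug)$, so that $E(ug)=\omega(u)E(g)$. We have $\FC_{0+}(g)=p_Z(E(g))$, where $p_Z$ is the period along $\oplus_{k>0}\,\g_{1,k}$. In the mixed model of $\omega$ attached to this isotropic subspace, $p_Z$ factors through evaluation at zero.

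Let $x$ be an adelic point of a root subgroup of $C$. For the moment, take $Z$ to be the corresponding coroot. Then $\FC_\infty$ is left invariant under $x$, since $x\in U(Z)(\A)$. Consider \eqref{exch} for $c>0$. The element $x^{-1}\exp(X)x\exp(-X)$ lies in $\exp\g^{h+cZ}_{>1}(\A)$, and $\psi_f$ is trivial on it because $x$ fixes $f$. Hence the invariance passes from $\FC_{t'}$ to $\FC_t$, and so to $\FC_{0+}$.

Since $p_Z\circ\omega(x)=p_Z$, the functional $p_Z$ kills $E(xg)-\omega(x)E(g)$. Replacing $g$ by $ug$, we see that it kills all the translates of this vector under $R(\A)$. Therefore
\begin{equation}\label{inv}
E(xg)=\omega(x)E(g).
\end{equation}
It follows that \eqref{inv} holds for every word $x$ in elements of the root subgroups of $C$. On the left the word is evaluated in $\wt G(\A)$, and on the right in the double cover.

Return to the given $Z$. Up to $\mu_n$, the element $z$ is such a word. The formulas for the mixed model show that $p_Z\circ\omega(z)$ is $p_Z$ times a scalar of absolute value $q^{-na_1/2}$. Thus $r=a_1/2$ in the first formula of \eqref{shift}, which gives a).

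For b), apply \eqref{inv} to the Steinberg word $h(a)h(b)h(ab)^{-1}$ of $SL_2$. We obtain $(a,b)_n^{Q(Z)}=(a,b)_2^m$ for all ideles $a,b$, where $m=\sum_{k>0}k^2\,\text{dim}\,\g_{1,k}$. Since $m\equiv a_1$ modulo $2$, this gives b).
\end{proof}

\subsection{\bf Eisenstein Series and their Residues}

Let $G=F_4$. As in \cite{G}, the long simple roots are $\alpha_1,\alpha_2$, the short ones are $\alpha_3,\alpha_4$, and $(m_1m_2m_3m_4)$ stands for $\sum m_i\alpha_i$.

The root system $\{\alpha/n_\alpha\}$ is again of type $F_4$. Hence the lattice of cocharacters $y$ with $\alpha(y)\in n_\alpha{\bf Z}$ for all $\alpha$ is spanned by the $n_\alpha\alpha^\vee$. It follows that the center of $\wt T(\A)$ is generated by $\mu_n$ and the elements $h_\alpha(a^{n_\alpha})$. For a complex linear combination $\lambda$ of the roots, let $\chi_\lambda$ be the genuine character of this center such that
$$\chi_\lambda(h_\alpha(a^{n_\alpha}))=|a|^{\lambda(n_\alpha\alpha^\vee)}\qquad\text{for all roots }\alpha.$$
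Let $I(\lambda)$ be the space of $K$-finite functions on $N(\A)T(F)\backslash\wt G(\A)$ which transform by $\delta_B^{1/2}\chi_\lambda$. It is the restricted tensor product of the local principal series. See \cite{K-P} and \cite{We}.

The representation $\Theta_n$ is the multi-residue at $\lambda=\rho_n$ of the Eisenstein series attached to $I(\lambda)$. Only the long Weyl element contributes to its constant term. We use the following properties. The first two are standard consequences of the Gindikin--Karpelevich formula and the Langlands classification. See \cite{K-P}, \cite{Ga1} and \cite{Ga2}.

\smallskip
{\bf (T1)} The representation $\Theta_n$ is irreducible and square integrable. The constant term maps it onto the unique irreducible subrepresentation $\Theta_n^N$ of $I(-\rho_n)$.

{\bf (T2)} For almost all $\nu$, the Jacquet module of $\Theta_{n,\nu}$ along $N$ is irreducible, with central character $\delta_B^{1/2}\chi_{-\rho_n}$. Hence all its Jacquet modules are irreducible.

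{\bf (T3)} For $n=2,3,4$, every orbit supported by $\Theta_n$ lies in the closure of $A_1$, $\wt A_2+A_1$, $A_2+\wt A_1$ respectively. The same holds for the generalized Whittaker models of $\Theta_{n,\nu}$, for almost all $\nu$.
\smallskip

The local statement in (T3) is the main theorem of \cite{K-O-W}, combined with the tables of \cite{G-L-T} and with \cite{P}. It implies the global statement, which for $n=2$ is \cite{G}, Theorem 1.

\section{\bf Bounds for the Exponents}

\subsection{\bf Unitary Representations}

Let $\nu$ lie outside a sufficiently large finite set of places. Then the cover splits over the standard maximal compact subgroup. Let $I$ be the Iwahori subgroup.

Let $W_n$ be the affine Weyl group generated by the reflections in the hyperplanes $\alpha=j$, where $j\in n_\alpha{\bf Z}$. Let $l_n$ be its length function, and let $l$ be that of $W_1$. For $w\in W_n$, let $[IwI]$ be the genuine Hecke operator which sums over the $q^{l(w)}$ cosets in $IwI/I$. There are scalars $c_w$ with
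$$|c_w|=q^{(l_n(w)-l(w))/2}$$
such that the operators $T_w=c_w[IwI]$ satisfy the Iwahori--Matsumoto relations of $W_n$ with parameter $q$. This goes back to Savin \cite{Sav}. In this form it is \cite{W}, Theorem 4.6, as restated in \cite{K-O-W}, Section 2. For $G=F_4$ these operators span the genuine Iwahori--Hecke algebra, by the equality of lattices noted in subsection 2.4.

For linear groups the following Proposition is classical. Compare \cite{H-M}.

\begin{proposition}\label{unit}
Let $\pi$ be an irreducible automorphic representation which is unitarizable. Let $Z\ne0$ be dominant, and let $s$ be an exponent of $\varphi^{U(Z)}$ along $Z$, for some $\varphi\in\pi$. Then $s\ge-\rho_n(Z)$. If $G=F_4$ and $s=-\rho_n(Z)$, then $\pi_\nu\cong\Theta_{n,\nu}$ for almost all $\nu$.
\end{proposition}

\begin{proof}
Let $\nu$ be as above, with $\pi_\nu$ unramified. Write $U=U(Z)$ and $L=L(Z)$. Since $\pi$ is irreducible, left translation by $z$ has the same minimal polynomial on $\varphi^U$ for all nonzero $\varphi\in\pi$. Let $\epsilon$ be a root of this polynomial which corresponds to $s$. Divide the polynomial by the corresponding linear factor, and apply the quotient to $\varphi^U$. We obtain an injective equivariant map $\varphi\mapsto\Phi_\varphi$ such that $\Phi_\varphi(zg)=\epsilon\Phi_\varphi(g)$.

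Choose a pure tensor $\varphi_0$ which is unramified at $\nu$. By the Iwasawa decomposition, $\Phi_{\varphi_0}(g)\ne0$ for some $g$ with $g_\nu\in\wt L(F_\nu)$. Evaluation at $g$ gives a functional on $\pi_\nu$ which is nonzero on $\pi_\nu^I$, is invariant under $U(F_\nu)$, and transforms under $z$ by $\epsilon$.

The element $z$ represents a translation $w\in W_n$ with $l(w)=2n\rho_1(Z)$ and $l_n(w)=2n\rho_n(Z)$. The cosets in $IzI/I$ have representatives $uz$ with $u\in U(F_\nu)$. Hence $T_w$ has an eigenvalue on $\pi_\nu^I$ of absolute value
$$|c_w|\,q^{l(w)}|\epsilon|=q^{n\rho_n(Z)-ns}.$$

Let $r$ be a simple reflection of $W_n$. The adjoint of $T_r$ has the same support as $T_r$, so it is a multiple of $T_r$. Both satisfy $(T-q)(T+1)=0$, and hence they are equal. Thus $T_r$ has norm at most $q$ on $\pi_\nu^I$, and $\|T_r\xi\|=q\|\xi\|$ only if $T_r\xi=q\xi$. A reduced expression for $w$ now gives $\|T_w\|\le q^{2n\rho_n(Z)}$, which is the required inequality.

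Suppose that equality holds, and let $\xi$ be a corresponding eigenvector. Applying the factors of $T_w$ one at a time, we see that each of them multiplies $\xi$ by $q$. Every simple reflection occurs, because $w$ has infinite order and the proper parabolic subgroups of $W_n$ are finite. For $G=F_4$ this determines the simple module $\pi_\nu^I$, and hence $\pi_\nu$. By (T1) the same argument applies to $\Theta_n$. Therefore $\pi_\nu\cong\Theta_{n,\nu}$.
\end{proof}

\subsection{\bf Arbitrary Automorphic Forms}

For a general form the exponents need not satisfy this bound, but at least one of them does.

\begin{proposition}\label{any}
Every nonzero automorphic form $\varphi$ has a cuspidal exponent $\mu$ such that the coefficients of all simple roots in $\mu+\rho_n$ are nonnegative. If $\varphi$ is not square integrable, we can choose $\mu$ so that they are all positive.
\end{proposition}

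\begin{proof}
Consider the standard parabolic subgroups $P=MU$ with the following property. The function $\delta_P^{-1/2}\varphi^U$ has a nonzero generalized eigencomponent $\Phi$ under the center, whose real exponent $\lambda$ is a nonnegative combination of the simple roots. The group $G$ has this property, with $\lambda=0$. Choose a minimal such $P$.

Let $\mu$ be a cuspidal exponent of $\Phi$ along $M'\subset M$, and let $\alpha$ be a simple root of $M$ outside $M'$. We claim that the coefficient of $\alpha$ in $\mu-\lambda$ is negative. If not, take the constant term along the maximal parabolic subgroup of $M$ which omits $\alpha$. It has a component whose exponent is $\lambda$ plus a nonnegative multiple of a fundamental weight of $M$. This contradicts the minimality of $P$.

By (A2), the restrictions of $\Phi$ to the simple factors of $M$ are square integrable. In particular, $P\ne G$ if $\varphi$ is not square integrable.

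Let $\rho_n^M$ be the analogue of $\rho_n$ for $M$. By Proposition \ref{unit}, the simple roots of $M$ outside $M'$ have nonnegative coefficients in $\mu-\lambda+\rho_n^M$. This vector is positive on the simple coroots of $M'$. Hence the part of it which involves the simple roots of $M'$ is dominant for $M'$, and so these roots have nonnegative coefficients as well.

Finally, add $\lambda$ and $\rho_n-\rho_n^M$. If $M\ne G$, all the coefficients of $\rho_n-\rho_n^M$ are positive.
\end{proof}

\subsection{\bf The Covers of $SL_3$}

We need the following consequence for certain Levi subgroups of $F_4$. For theta representations, compare \cite{K-P}.

\begin{proposition}\label{sl3}
Let $\varphi\ne0$ be an automorphic form on the $m$-fold cover of $SL_3$, where $m\ge2$. Suppose that all its Whittaker coefficients are zero. Then $m=2$ and $\varphi^N\ne0$.
\end{proposition}

\begin{proof}
By Proposition \ref{weil} b), the zero orbit is not maximal. Hence the orbit $(21)$ is maximal. Take $Z(t)=\text{diag}(t,t,t^{-2})$, and take $f\ne0$ in the Lie algebra of $L(Z)$. Then $d(f,Z)=3/2$.

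Write exponents as $(\mu_1,\mu_2,\mu_3)$ with sum zero. Let $M_{2,1}$ and $M_{1,2}$ be the two maximal standard Levi subgroups. Let ${\mathcal A}$ be the set of the entries $\mu_3$ of the cuspidal exponents along $T$ or $M_{2,1}$. Let ${\mathcal B}$ be the set of the entries $\mu_1$ of those along $T$ or $M_{1,2}$. The exponents of the constant terms along $Z$ and $-Z$ form the sets $-3{\mathcal A}$ and $3{\mathcal B}$.

Each nonzero generalized eigencomponent of these constant terms has a nonzero Whittaker coefficient on $SL_2$. So each of their exponents is an exponent of $\FC_{\pm\infty}$ for some $f$. Proposition \ref{pair} shows that ${\mathcal A}$ and ${\mathcal B}$ are nonempty, and that ${\mathcal A}={\mathcal B}+1$.

The outer automorphism replaces $({\mathcal A},{\mathcal B})$ by $(-{\mathcal B},-{\mathcal A})$. We may therefore assume that $b=\min{\mathcal B}$ satisfies $\max{\mathcal A}\le-b$. Then
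\begin{equation}\label{AB}
b\le-1/2,\qquad b\notin{\mathcal A},\qquad \max{\mathcal B}\le-b-1.
\end{equation}
Let $\mu$ be a cuspidal exponent which contributes $b$ to ${\mathcal B}$, and let $\varphi'$ be a component of $\varphi$, in the sense of (A3), which has this exponent. By Proposition \ref{any}, some permutation $\lambda$ of $\mu$ is a cuspidal exponent of $\varphi'$, with $\lambda_1\ge-1/m$ and $\lambda_3\le1/m$.

Suppose that $\mu$ is an exponent along $M_{1,2}$. By (A4) the form $\varphi'$ is not square integrable, so we may assume that $\lambda_1>-1/m\ge b$. Then $\lambda\ne\mu$. Hence $\lambda$ is an exponent along $M_{2,1}$ with $\lambda_3=b$, contrary to \eqref{AB}. Thus $\mu$ is an exponent along $T$, and $\varphi^N\ne0$.

Now suppose that $m\ge3$. Then $\lambda_1\ne b$ and $\lambda_3\ne b$, so $\lambda_2=b$. This gives $\lambda_1=-b-\lambda_3>-b-1$, which again contradicts \eqref{AB}.
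\end{proof}

\section{\bf The Small Representations of the Covers of $F_4$}

From now on $G=F_4$. We name a standard Levi subgroup by the indices of its simple roots. Let $Z_i$ be the fundamental coweights, and write $P(Z_i)=L_iU_i$. Thus $L_2=\{1,3,4\}$ and $L_3=\{1,2,4\}$. We have
$$Z_2=3\alpha_1^\vee+6\alpha_2^\vee+4\alpha_3^\vee+2\alpha_4^\vee,\qquad Z_3=4\alpha_1^\vee+8\alpha_2^\vee+6\alpha_3^\vee+3\alpha_4^\vee,$$
with $Q(Z_2)=3$ and $Q(Z_3)=6$. For the orbits, their diagrams, their stabilizers and their order we refer to \cite{C}, pages 401 and 440.

\subsection{\bf The Orbits below $F_4(a_3)$}

We first verify \eqref{intro2}. We denote representations by their dimensions. The group $SL_2\times SL_3\subset L_2$ acts on the spaces of $Z_2$-weight $1,2,3$ by $2\otimes6$, $1\otimes6$, $2\otimes1$, where $6$ is the symmetric square or its dual. The group $SL_3\times SL_2\subset L_3$ acts on the spaces of $Z_3$-weight $1,2,3,4$ by $3\otimes2$, $3\otimes3$, $1\otimes2$, $3\otimes1$.

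Let $f$ be, in turn, a root vector for $-\alpha_1$, a principal nilpotent element of $L_2$, and a principal nilpotent element of $L_3$. Restricting the above spaces to the ${\mathfrak{sl}}_2$ of $f$, we obtain
\begin{equation}\label{table1}
\begin{array}{c|c|l|c|c|c}
\text{orbit}&Z&\text{weights }1,2,\ldots\text{ of }Z&a_0&a_1&d(f,Z)\\ \hline
A_1&Z_2&2^{\oplus6},\ \ 1^{\oplus6},\ \ 2&12&9&21/2\\
\wt A_2+A_1&Z_2&6+4+2,\ \ 5+1,\ \ 2&4&6&5\\
A_2+\wt A_1&Z_3&4+2,\ \ 5+3+1,\ \ 2,\ \ 3&10&5&15/2
\end{array}
\end{equation}
On the other hand,
\begin{equation}\label{rho}
\rho_2(Z_2)=\frac{21}{2},\qquad\rho_3(Z_2)=5,\qquad\rho_4(Z_3)=\frac{15}{2},\qquad\rho_{12}(Z_3)=\frac52.
\end{equation}

Each of these three orbits contains a single rational orbit. Indeed, for $A_1$ the centralizer of the triple is $Sp_6$. For the other two it is connected of type $A_1$. It contains the image of $Z$, and it contains the value at $-1$ of the cocharacter $h$ as a nontrivial central element. Hence it is $SL_2$, with coroot $Z$. Both $Sp_6$ and $SL_2$ have trivial Galois cohomology.

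\begin{proposition}\label{orbits}
Let $f$ be maximal for an automorphic form on the $n$-fold cover.\\
{\bf a)} If $n=2$ and the orbit of $f$ is not $\ge A_2$, then it is $A_1$.\\
{\bf b)} Suppose that $n\ge3$ and that the orbit of $f$ is not $\ge F_4(a_3)$. Then either $n=3$ and the orbit is $\wt A_2+A_1$, or $n\in\{4,12\}$ and the orbit is $A_2+\wt A_1$.
\end{proposition}

\begin{proof}
The ten orbits which are not $\ge F_4(a_3)$ are listed below. The first five are those which are not $\ge A_2$. For every rational element of each orbit we shall find an $SL_2$ over $F$ which centralizes the triple, with the stated values of $Q(Z)$ and $a_1$. For the orbit $A_2$ we do so only when $n\ge3$. The last column then lists the degrees allowed by Proposition \ref{weil} b), and both statements follow.
$$\begin{array}{c|c|c|c|c}
\text{orbit}&\text{diagram}&Q(Z)&a_1&n\\ \hline
0&0000&1&0&1\\
A_1&1000&1&5&2\\
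\wt A_1&0001&1&2&1\\
A_1+\wt A_1&0100&1&6&1\\
\wt A_2&0002&1&0&1\\
A_2&2000&2&0&1,2\\
B_2&2001&2&2&1,2\\
C_3(a_1)&1010&1&3&2\\
\wt A_2+A_1&0101&3&6&1,3\\
A_2+\wt A_1&0010&6&5&4,12
\end{array}$$
The last two rows were treated above. In the other rows $\g^h_1$ is a sum of trivial and two dimensional representations of our $SL_2$, and $a_1$ is the number of the latter. We take $h$ to be given by the diagram. The centralizer of the triple is the stabilizer of $f\in\g^h_{-2}$ in the centralizer of $h$. Compare \cite{G}, subsection 2.2.

For the orbits $0$ and $A_1+\wt A_1$, the $SL_2$ of $\alpha_1$ acts trivially on $\g^h_{-2}$. For $A_1$ and $C_3(a_1)$ the same holds for the $SL_2$ of $\alpha_2$.

For $\wt A_1$, the element $f$ is an anisotropic vector in the split seven dimensional quadratic space of $Spin_7$. Its orthogonal complement contains two hyperbolic planes. We take a factor of the corresponding $Spin_4=SL_2\times SL_2$. Here $\g^h_1$ is the spin representation.

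For $\wt A_2$, the element $f$ is an anisotropic spinor. Its stabilizer in the split group $Spin_7$ is the split group $G_2$, and we take the $SL_2$ of a long root.

For $B_2$, the group $Spin_5$ acts on $\g^h_{-2}$ as $5+1$. The orthogonal complement of an anisotropic vector in the first summand contains a nondegenerate isotropic ternary space. We take its spin group, whose coroot is that of a short root. Here $\g^h_1$ is the four dimensional spin representation.

For $A_2$, the connected stabilizer is $SL_3$ or the special unitary group of a ternary Hermitian form, by \cite{I}, Section 5. Since $n\ge3$, the field $F$ is totally complex, and so this form is isotropic. Hence the stabilizer contains an $SL_2$ which over the algebraic closure is a root subgroup of $SL_3\subset Sp_6$. The corresponding root is short.
\end{proof}

\subsection{\bf Representations which are Nearly Equivalent to $\Theta_n$}

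Friedberg and Ginzburg \cite{F-G} rule out certain cuspidal theta representations by inducing them to a parabolic subgroup which is not conjugate to its opposite. We use their idea.

\begin{proposition}\label{near}
Let $\pi$ be an irreducible automorphic representation such that $\pi_\nu\cong\Theta_{n,\nu}$ for almost all $\nu$. Suppose that its constant term along $U_2$ or $U_3$ is nonzero. Then $\pi^N=\Theta_n^N$.
\end{proposition}

\begin{proof}
Choose a minimal standard $P=MU$ such that $\pi^U\ne0$ and $M$ lies in $L_2$ or in $L_3$. Then $\pi^U$ is cuspidal on $\wt M(\A)$. We first show that $M=T$.

Assume not. We choose a simple factor $SL_k$ of $M$, with simple roots $\beta_1,\ldots,\beta_{k-1}$, and one more root $\beta_k$, as follows. If $M$ contains $\alpha_1$, take $\beta_{k-1}=\alpha_1$ and $\beta_k=-(2342)$. If it contains $\alpha_4$ but not $\alpha_1$, take $\beta_{k-1}=\alpha_4$ and $\beta_k=-(1232)$. In the remaining cases $M=\{2\}$ or $M=\{3\}$, and we take $\beta_2=\alpha_1$ or $\beta_2=\alpha_4$ respectively. In all cases $\beta_1,\ldots,\beta_k$ have the same length, have the Cartan matrix of $A_k$, and are orthogonal to the other simple roots of $M$. Put $m=n_{\beta_1}$.

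Consider the abstract group $SL_{k+1}$ with these simple roots, and its cover defined by the symbol $(\ ,\ )_n^{Q(\beta_1^\vee)}$. Let $J\cong GL_k$ be the Levi subgroup which omits $\beta_k$. Its cover is generated by $\wt{SL}_k$ and the elements $h_{\beta_k}(a)$. These elements multiply, and act on $\wt{SL}_k$, by the same rules as in $\wt G$. We thus get a homomorphism $\wt J(\A)\to\wt M(\A)$ which respects the rational points. By the orthogonality, the center of $J$ maps to the center of $M$. Hence the functions in $\pi^U$ pull back to cuspidal automorphic forms on $\wt J(\A)$. Let $\sigma$ be an irreducible subrepresentation of the space which they generate.

We compute its unramified components. Let $M'U'$ be the standard parabolic subgroup obtained by deleting the factor $SL_k$ from $M$. For almost all $\nu$, the Jacquet module of $\sigma_\nu$ along the Borel subgroup of $J$ is a subquotient of a sum of copies of $(\Theta_{n,\nu})_{U'}$. The elements $h_{\beta_i}(a^m)$, for $1\le i\le k$, are central in $\wt M'(F_\nu)$. By (T2) they act on this module by $\delta_B^{1/2}\chi_{-\rho_n}$. So the normalized inducing character of $\sigma_\nu$ takes the value $|a|^{-1}$ on $h_{\beta_i}(a^m)$ for $i<k$. For $i=k$ it takes the value $|a|^c$, where $c$ is real and does not depend on $\nu$.

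Twist $\sigma$ by a real power of $|\det|$ to make it unitary. Put $\gamma_i=\beta_i+\cdots+\beta_k$. Since $\sum\gamma_i^\vee$ is central in $J$, the inducing character of $\sigma_\nu|\det|^s$ takes the value $|a|^{ms+i-(k+1)/2}$ on $h_{\gamma_i}(a^m)$. Let $S$ be a large finite set of places. By the Gindikin--Karpelevich formula \cite{Ga1}, the places outside $S$ contribute to the intertwining operator on $Ind\,(\sigma|\det|^s)$ the factor
$$\prod_{i=1}^k\frac{\zeta^S(ms+i-\frac{k+1}{2})}{\zeta^S(ms+i+1-\frac{k+1}{2})}=\frac{\zeta^S(ms-\frac{k-1}{2})}{\zeta^S(ms+\frac{k+1}{2})}.$$
This has a pole at $ms=(k+1)/2$. A local intertwining operator does not vanish identically at any point, as one sees from sections supported on the open cell. Hence the global operator has a pole, which contradicts (A4). Thus $M=T$.

For $\nu\notin S$ and $a\in F_\nu^*$, it follows from (T2) that $h_\alpha(a^{n_\alpha})$ acts on $\pi^N$ on the left by $\delta_B^{1/2}\chi_{-\rho_n}$. The same is true for $a\in F^*$. These elements $a$ generate a dense subgroup of $\A^*$. Therefore $\pi^N$ is an irreducible subrepresentation of $I(-\rho_n)$, and the Proposition follows from (T1).
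\end{proof}

\subsection{\bf The Classification}

We can now prove

\begin{theorem}\label{main}
Let $n\ge2$, and let $F$ be a number field which contains the $n$-th roots of unity. Let $\varphi$ be a genuine automorphic form on the $n$-fold cover of $F_4(\A)$.\\
{\bf a)} Let $n=2$. Then $\varphi$ supports no orbit $\ge A_2$ if and only if $\varphi\in\Theta_2$.\\
{\bf b)} Let $n=3$ or $4$. Then $\varphi$ supports no orbit $\ge F_4(a_3)$ if and only if $\varphi\in\Theta_n$.\\
{\bf c)} Let $n\ge5$. If $\varphi\ne0$, then $\varphi$ supports an orbit $\ge F_4(a_3)$.
\end{theorem}

\begin{proof}
Let $\V=\V_n$ be the invariant space defined in the introduction. By Proposition \ref{orbits}, it is zero unless $n\in\{2,3,4,12\}$. In these degrees, let $(f,Z)$ be given by the first row of \eqref{table1} if $n=2$, by the second if $n=3$, and by the third if $n=4$ or $12$. Write $P(Z)=LU$ and $d=d(f,Z)$.

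By Proposition \ref{orbits}, the element $f$ is maximal for every nonzero $\varphi\in\V$, and every orbit supported by $\varphi$ lies in the closure of the orbit of $f$. By Propositions \ref{pair} and \ref{weil}, the constant term $\varphi^U$ is nonzero and has the exponent $-d$ along $Z$.

We start with the following claim.

\smallskip
$(*)$ {\sl Let $\V'\subset\V$ be an invariant subspace which admits an equivariant embedding into the space of square integrable forms. If $n=12$, then $\V'=0$. Otherwise, $\varphi\mapsto\varphi^N$ is an injection of $\V'$ into $\Theta_n^N$.}
\smallskip

Indeed, $\V'$ is semisimple, and each irreducible $\pi\subset\V'$ is unitarizable. Proposition \ref{unit} gives $d\le\rho_n(Z)$. By \eqref{table1} and \eqref{rho} this fails for $n=12$, and it is an equality in the other degrees. In those degrees, Propositions \ref{unit} and \ref{near} give $\pi^N=\Theta_n^N$. So the constant term maps $\V'$ into $\Theta_n^N$, and its kernel contains no irreducible subspace. This proves $(*)$.

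By (T3) we have $\Theta_n\subset\V$ for $n\le4$. Hence the Theorem will follow once we show that $(*)$ applies to $\V$ itself.

Consider first $n=2$. Let $\varphi\in\V$, and let $s$ be an exponent of $\varphi^{U_i}$ along $Z_i$. The group $L_i$ contains a long simple root $\alpha$. The corresponding eigencomponent of $\varphi^{U_i}$ has a nonzero Whittaker coefficient on the $SL_2$ of $\alpha$. Thus $s$ is an exponent of $\FC_\infty$ for some root vector $f'$ of $-\alpha$, and $f'$ is maximal. The cocharacter $Z_i$ lies in the group $Sp_6$ which centralizes this $SL_2$. By Proposition \ref{weil} a), we have $s=-d(f',Z_i)<0$. This holds for all $i$, so $\varphi$ is square integrable by (A2). This proves a).

Now let $n\in\{3,4,12\}$, and let $\varphi\in\V$. We claim that $-d$ is the {\sl only} exponent of $\varphi^U$ along $Z$. The cover has degree at least three on the factor $SL_3$ of $L$, and at least two on the factor $SL_2$. By Proposition \ref{sl3}, every nonzero generalized eigencomponent of $\varphi^U$ has a nonzero Whittaker coefficient on $L$. Its exponent is therefore an exponent of $\FC_\infty$ for some principal nilpotent element of $L$. This element is maximal, and the claim follows from Proposition \ref{weil} a).

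For a conjugacy class ${\mathcal C}$ of standard Levi subgroups, let $\varphi_{\mathcal C}$ be the sum of the components of $\varphi$ in (A3) whose Levi subgroup is in ${\mathcal C}$. We do not know in advance that $\varphi_{\mathcal C}\in\V$. However, we have the following.

\smallskip
$(**)$ {\sl If all the cuspidal exponents of $\varphi_{\mathcal C}$ are along subgroups of $L$, then $\varphi_{\mathcal C}$ is square integrable.}
\smallskip

Otherwise, Proposition \ref{any} gives one of these exponents with $\mu(Z)>-\rho_n(Z)\ge-d$, contrary to the claim.

Six classes have a member inside $L$. The projection of $\V$ to the sum of these six classes is injective, because it does not change $\varphi^U$. Four of them, among which is the class of $T$, have all their members inside $L$. Call these four {\sl good}. The other two are
$$\{1,3\}\sim\{1,4\}\sim\{2,4\}\qquad\text{and}\qquad
\begin{cases}\{1\}\sim\{2\}&\text{if }n=3,\\ \{3\}\sim\{4\}&\text{if }n=4,12.\end{cases}$$
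Let $\V^0$ be the space of all $\varphi\in\V$ such that $\varphi_{\mathcal C}=0$ for every good class. We show that for $\varphi\in\V^0$ the hypothesis of $(**)$ also holds for the other two classes.

Suppose that $n=4$ or $12$. The classes of $T$ and $\{1\}$ are good, so the constant term of $\varphi$ to the Levi subgroup $\{1\}$ is zero. Restrict the constant term to $\{1,3,4\}$ to the group $SL_3$ of $\alpha_3,\alpha_4$, on which the cover has degree $n/2\ge2$. These restrictions have zero constant term along the Borel subgroup. They also have no Whittaker coefficients, since $\wt A_2$ is not in the closure of $A_2+\wt A_1$. By Proposition \ref{sl3} they are zero. Hence $\varphi$ has no cuspidal exponents along $\{3\}$ or $\{1,3\}$, as required.

Suppose that $n=3$. Now the constant term of $\varphi$ to $\{3,4\}$ is zero. Assume that the constant term to $\{2,4\}$ is nonzero. Then it has a nonzero Whittaker coefficient on $SL_2\times SL_2$. Hence some restriction $\varphi_1$ of $\varphi^{U_1}$ to $\wt{Sp}_6(\A)$ supports a principal nilpotent element $f'$ of $GL_2\times SL_2\subset Sp_6$. The orbit of $f'$ is $(2^3)$, and the greater orbits of $Sp_6$ are $(3^2)$, $(41^2)$, $(42)$ and $(6)$.

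The last three lie in the orbits $B_2$, $C_3(a_1)$ and $C_3$ of $F_4$, so $\varphi_1$ does not support them. If it supported $(3^2)$, this orbit would be maximal. All rational elements of $(3^2)$ are conjugate to a principal nilpotent element of $GL_3$. Proposition \ref{pair} would then give a nonzero constant term to $\{3,4\}$, which is not the case. Thus $f'$ is maximal for $\varphi_1$.

The centralizer of its triple in $Sp_6$ is a ternary orthogonal group. It contains the center of $GL_2$, and so it is split. The homomorphism $SL_2\to SO_3$ has the coroot $t\mapsto\text{diag}(t^2,t^2,1,1,t^{-2},t^{-2})$, on which $Q$ takes the value $8$. Since $3/\gcd(3,8)=3$, this contradicts Proposition \ref{weil} b). Hence $\varphi$ has no cuspidal exponents along $\{2\}$ or $\{2,4\}$, as required.

By $(**)$, the projection to the six classes embeds $\V^0$ in the space of square integrable forms. Since $\varphi^N=0$ on $\V^0$, it follows from $(*)$ that $\V^0=0$. Therefore the projection to the good classes is injective on $\V$. By $(**)$ its image consists of square integrable forms. So $(*)$ applies to $\V$, and the Theorem follows.
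\end{proof}

\subsection{\bf Some Consequences}

A nonzero Fourier coefficient gives a nonzero generalized Whittaker functional at every place. Theorem \ref{main} and (T3) therefore imply

\begin{corollary}
Let $n\in\{2,3,4\}$, and let $\pi$ be an irreducible genuine automorphic representation of the $n$-fold cover of $F_4(\A)$. Suppose that at one finite place $\nu$, the representation $\pi_\nu$ has no generalized Whittaker model attached to an orbit $\ge A_2$ if $n=2$, or $\ge F_4(a_3)$ if $n=3,4$. Then $\pi=\Theta_n$ as spaces of functions.

This applies if $\pi_\nu\cong\Theta_{n,\nu}$ for a single place $\nu$ outside a finite set which depends only on $F$ and $n$. In particular, $\Theta_n$ occurs with multiplicity one as a subrepresentation of the space of automorphic forms, and no cuspidal representation is nearly equivalent to it.
\end{corollary}

Finally, we note that for $n\ge3$ the orbit $F_4(a_3)$ cannot be replaced by a greater one. Let $\nu$ have large residual characteristic. Inflate a cuspidal unipotent representation of $F_4({\bf F}_q)$ to the maximal compact subgroup, and extend it genuinely to the inverse image of this subgroup. Compact induction gives a supercuspidal representation of $\wt G(F_\nu)$. The wave front set of the finite representation is $F_4(a_3)$, by \cite{L}. By the depth zero theorem in \cite{K-O-W}, Section 2, the same holds for the induced representation. Poincar\'e series give a cuspidal automorphic representation with this component at $\nu$. By \cite{P} it supports no orbit greater than $F_4(a_3)$, and by Theorem \ref{main} it supports $F_4(a_3)$.

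\end{document}
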